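\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{coro}{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\def\eps{\varepsilon}
\def\f{\varphi}
\def\g{\gamma}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\1{\mathbf{1}}
\def\LL{\mathcal{L}}

\begin{document}

\title[Convergence subsystems of orthonormal systems]{On the density of convergence subsystems of orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashin asked whether every orthonormal system has an almost everywhere convergence subsystem with indices $n_k\le k^{1+\eps}$. We prove this up to the Weyl multiplier $(\log\log k)^3$, and show that no bound of the form $k^{1+o(1)}$ is possible. For systems bounded in $L^p$, $p>2$, we determine all the possible bounds.
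\end{abstract}

\maketitle

\section{Introduction}

Let $\{\f_i\}$ be a real orthonormal system (ONS) on a probability space $(\Omega,\mu)$. A positive sequence $w$ is a Weyl multiplier for this system if $\sum a_i\f_i$ converges almost everywhere whenever
\[
\sum a_i^2\,w(i)<\infty .
\]
When $w\equiv1$ has this property, $\{\f_i\}$ is called a convergence system. By the Menshov--Rademacher theorem, $\log^2 i$ is always a Weyl multiplier, and for general systems this is sharp.

Menshov and Marcinkiewicz proved that every ONS contains a convergence subsystem $\{\f_{n_k}\}$, $n_1<n_2<\dots$ (see \cite{KS}). We are concerned with the density of such subsystems. Call a sequence $R_k$ \emph{admissible} if in every ONS one can achieve $n_k\le R_k$ for all large $k$. Kashin \cite{Ka} proved in 1985 that admissible sequences exist. He posed the problem of finding their least possible growth, and asked whether $k^{1+\eps}$ is admissible for every $\eps>0$.

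The best published bounds that we know are far apart. Karagulyan \cite{Kar} showed that $\lambda^k$ is admissible for every $\lambda>1$, while the lower bound of Bareladze \cite{Ba} exceeds $k$ only by a logarithmic factor. Dense subsystems of finite systems were found by Bourgain \cite{Bo}, Talagrand \cite{T}, and Kashin and Limonova \cite{KL}, \cite{Li}, but their results need a bound on the functions in $L^\infty$ or in $L^p$, $p>2$.

Our first result reaches the density proposed by Kashin with no assumption on the system.

\begin{theorem}
Let $\eps>0$. Every ONS has a subsystem $\{\f_{n_k}\}$, with $n_k\le k^{1+\eps}$ for all large $k$, such that $\sum a_k\f_{n_k}$ converges almost everywhere whenever
\[
\sum_{k\ge3} a_k^2\,(\log\log k)^3<\infty .
\]
\end{theorem}

This falls short of a full answer to Kashin's question by the factor $(\log\log k)^3$, which we are unable to remove. The second result shows that the rate in his question cannot be lowered.

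\begin{theorem}
Suppose that $\liminf \log R_k/\log k\le1$. Then some rearrangement of the Walsh system has no convergence subsystem with $n_k\le R_k$ for all large $k$.
\end{theorem}

Together with an infinite version of the theorem of Bourgain and Talagrand (Theorem 3 below), this solves the problem of the least growth for bounded systems.

\begin{coro}
Let $2<p\le\infty$. A sequence $R_k$ is admissible for the class of ONS with $\sup_i\|\f_i\|_p<\infty$ if and only if
\[
\liminf_{k\to\infty}\frac{\log R_k}{\log k}>1 .
\]
\end{coro}

The Haar system shows what goes wrong without such a bound. If the coefficients are inversely proportional to the heights of the functions, then all generations contribute equally at every point, and after a bad rearrangement the partial sums can collect the contributions of one sign. A single generation, on the other hand, is harmless. So we first pass to functions whose heights are distributed in the same way.

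Our next step has some resemblance to the approach of Nitzan, Olevskii and Ulanovskii \cite{NOU}. They obtain infinite sampling and Bessel sequences by keeping a few rows of a finite matrix, by means of the theorems of Batson, Spielman and Srivastava \cite{BSS} and of Lunin \cite{Lu}. Those theorems treat one matrix, whereas the maximal partial sum is the supremum of many linear operators, and one set of rows has to serve them all. We therefore use the method of \cite{BSS} in place of its statement. For each operator we pick rows one at a time, under the control of a potential, until they determine the large entries of the others. So few rows are picked that a random set can be tested against all the possibilities.

The testing of a random set against a small family of approximations goes back to \cite{Bo} and \cite{T}. Our potential is that of the multiplicative weights method \cite{AHK}, and describing a function by the record of its updates is the idea of sample compression \cite{FW}.

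Section 2 collects the tools. Theorems 1 and 2 are proved in Sections 3 and 4, bounded systems are treated in Section 5, and Section 6 contains remarks and open problems.

We write $\|a\|$ for the $l^2$ norm of a sequence, $|J|$ for the cardinality of a set, and
\[
S^*a:=\sup_n\Big|\sum_{i\le n}a_i\f_i\Big| .
\]
The notation $X\lesssim Y$ means $X\le CY$, where $C$ is absolute unless we say otherwise.

\section{Random selection}

The following lemma is behind both of our upper bounds.

\begin{lemma}
Let a random set $J$ contain each index $i$ independently with probability $\delta_i>0$. Let $\{\LL_w\}$ be a countable family of sets of indices, and let $\sum_w e^{-c_w}\le1$. Then with probability at least $3/4$,
\[
\frac12\sum_{i\in J\cap\LL_w}\log\frac1{\delta_i}\le c_w+\sum_{i\in\LL_w}\sqrt{\delta_i}+\log4\qquad\forall w .
\]
\end{lemma}

Indeed, the exponential of the left side has mean at most $\prod_{i\in\LL_w}(1+\sqrt{\delta_i})$. By Markov's inequality, the estimate fails for a given $w$ with probability at most $e^{-c_w}/4$.

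We shall use two classical facts. The first is the Menshov--Rademacher inequality, see \cite{KS}.

\begin{theorema}
For an ONS of $N\ge2$ functions, $\|S^*a\|_2\le2\lceil\log_2N\rceil\,\|a\|$.
\end{theorema}

The second combines symmetrization with the contraction principle, see \cite[Chapters 4 and 6]{LT}.

\begin{theoremb}
Let $\mathcal F$ be a bounded family of real functions on a finite set $A$, and let $f_0\in\mathcal F$. Let $i_1,\dots,i_n$ be uniformly distributed in $A$ and let $\theta_1,\dots,\theta_n$ be random signs, all independent. Then
\[
\E\sup_{f\in\mathcal F}\Big(\frac1{|A|}\sum_{i\in A}|f-f_0|(i)-\frac1n\sum_{k=1}^n|f-f_0|(i_k)\Big)
\le\frac2n\,\E\sup_{f\in\mathcal F}\sum_{k=1}^n\theta_kf(i_k).
\]
\end{theoremb}

\section{Proof of Theorem 1}

Most of the work lies in a finite statement.

\begin{prop}
Let $N$ exceed a large absolute constant. Set $L=\lceil\log_2N\rceil$ and $s=\log_2L$, and let $2/s\le\eps\le1$. For every ONS $\f_1,\dots,\f_N$ there is a set $J$ with $|J|\ge N^{1-\eps}$ such that
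\[
\mu\{S^*a>\lambda\}\le C\,\frac{s^3}{\eps}\,\frac{\|a\|^2}{\lambda^2}+\frac1L
\]
for all $a$ supported on $J$ and all $\lambda>0$, where $C$ is an absolute constant.
\end{prop}

\medskip\noindent
3.1. \emph{Linearization.} Consider pairs $z=(g,\tau)$ of measurable functions $g:\Omega\to\{-1,0,1\}$ and $\tau:\Omega\to\{1,\dots,N\}$, and put
\[
y_i(z):=\int g\,\f_i\,\1_{\{i\le\tau\}}\,d\mu .
\]
Since $\sum a_iy_i(z)\le\|S^*a\|_1$, Theorem A gives
\begin{equation}\label{MR}
\sum_{i\le N}y_i(z)^2\le4L^2 .
\end{equation}
Let $Z_\alpha$ be the set of pairs with $\mu\{g\ne0\}\le\alpha$, where $\alpha$ always denotes a power of $2$ in $(1/L,1]$. It is enough to find $J$ with $|J|\ge N^{1-\eps}$ and
\begin{equation}\label{dual}
\sum_{i\in J}y_i(z)^2\lesssim\eps^{-1}s^3\alpha\qquad\forall\alpha,\ \forall z\in Z_\alpha .
\end{equation}
Indeed, suppose that $E=\{S^*a>\lambda\}$ has measure greater than $1/L$. Choose $\alpha$ with $\mu(E)\le\alpha<2\mu(E)$. Let $\tau$ locate the largest partial sum in absolute value, and let $g$ be its sign on $E$ and zero elsewhere. Then $\lambda\mu(E)\le\sum_Ja_iy_i(z)$, and the Cauchy--Schwarz inequality finishes the argument.

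The letter $t$ will run over the $L$ \emph{thresholds} $2^{-1},\dots,2^{-L}$.

\medskip\noindent
3.2. \emph{Heights.} Put $B=L^6$, and for each \emph{scale} $l\ge0$ let $\f_i^l=\f_i\1_{D_i^l}$, where
\[
D_i^0=\{|\f_i|\le1\},\qquad D_i^l=\{B^{l-1}<|\f_i|\le B^l\}\quad(l\ge1).
\]
Thus $\mu(D_i^l)\le B^{2-2l}$. Let $l(t)\ge1$ be the least integer with $B^{l(t)}\ge8/t$. Each value of $l(t)$ is taken by at most $7s$ thresholds, and
\begin{equation}\label{low}
B^{l}\le\frac8{Bt}\qquad\text{for }l\le l(t)-2 .
\end{equation}
We use only the scales $l<M:=l(2^{-L})+1$. Note that $M\le L/(5s)$.

Assign to each $i$ the numbers $q_l=(1+\lfloor M\|\f_i^l\|_2^2\rfloor)/M$, $l<M$. They are positive multiples of $1/M$ with sum at most $2$, so at most $4^M\le N^{\eps/4}$ different vectors occur. Hence there are a set $P$ with $|P|\ge N^{1-\eps/4}$ and positive numbers $q_l$ such that
\[
\|\f_i^l\|_2^2\le q_l\quad(i\in P,\ l<M),\qquad\sum_lq_l\le2 .
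\]

Let $\Gamma$ be the family of dyadic intervals of integers contained in $\{0,\dots,M-1\}$. For $\g\in\Gamma$ put $\f_i^\g=\sum_{l\in\g}\f_i^l$ and $q_\g=\sum_{l\in\g}q_l$. Each scale lies in at most $s$ of these intervals, so
\begin{equation}\label{q}
\|\f_i^\g\|_2^2\le q_\g\quad(i\in P),\qquad\sum_{\g\in\Gamma}q_\g\le2s .
\end{equation}
For each $t$ we partition $\{0,\dots,l(t)-2\}$ into a family $\Gamma_t\subset\Gamma$ of at most $s$ intervals. This family is empty when $l(t)=1$.

\medskip\noindent
3.3. \emph{Cuts.} In 3.3--3.5 we fix an arbitrary set $J\subset P$, a number $\alpha$ and a pair $z=(g,\tau)\in Z_\alpha$. Let
\[
A_t:=\{i\in J:\ t<|y_i(z)|\le2t\}.
\]
Since $|y_i(z)|\le\sqrt\alpha$, this set is empty unless $t<\sqrt\alpha$. Also,
\begin{equation}\label{levels}
\sum_{i\in J}y_i(z)^2\le4\sum_tt^2|A_t|+\frac1N .
\end{equation}
We may assume that some $A_t$ is nonempty. Let $\nu$ be the average of the uniform distributions on the nonempty sets $A_t$. Each of these distributions is at most $L\nu$.

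For each $l<M$ draw a sequence $X_l$ of $L^9B^{2l}$ independent indices with law $\nu$. Call $i$ an \emph{$l$-cut at $x$} if $i$ occurs in $X_l$ and $x\in D_i^l$. If an interval $I\subset\{1,\dots,N\}$ satisfies
\[
\nu\{i\in I:\ x\in D_i^l\}>7L^{-8}B^{-2l},
\]
then the probability that it has no $l$-cut at $x$ is at most $e^{-7L}\le N^{-7}$. There are at most $N^3$ pairs $(I,l)$. By Fubini's theorem we can fix the sequences $X_l$ and a set $\Omega_0$ with $\mu(\Omega_0)\le N^{-4}$ so that
\begin{equation}\label{window}
\sum_{i\in I}\nu(i)\,\f_i^l(x)^2\le7L^{-8}
\end{equation}
whenever $x\notin\Omega_0$ and the interval $I$ has no $l$-cut at $x$.

Let $C_\g(x)$ be the set of all $l$-cuts at $x$ with $l\in\g$. Then
\begin{equation}\label{cuts}
\int|C_\g|\,d\mu\le\sum_{l\in\g}L^9B^{2l}B^{2-2l}\le L^{22}.
\end{equation}
For any pair $z'=(g',\tau')$, let $\tau'_\g(x)$ be the largest element of $C_\g(x)\cup\{0\}$ not exceeding $\tau'(x)$. Given $t$, we define a coarse part of $y_i(z')$ and a remainder:
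\begin{align*}
b_i^t(z')&:=\sum_{\g\in\Gamma_t}\int g'\f_i^\g\,\1_{\{i\le\tau'_\g\}}\,d\mu,\\
r_i^t(z')&:=\sum_{\g\in\Gamma_t}\int g'\f_i^\g\,\1_{\{\tau'_\g<i\le\tau'\}}\,d\mu
+\int g'\big(\f_i^{l(t)-1}+\f_i^{l(t)}\big)\1_{\{i\le\tau'\}}\,d\mu .
\end{align*}
Clearly $|r_i^t|\le1$. The part of $\f_i$ above the height $B^{l(t)}$ has $L^1$ norm at most $B^{-l(t)}$, and therefore
\begin{equation}\label{split}
|y_i(z')-b_i^t(z')-r_i^t(z')|\le t/8 .
\end{equation}

\medskip\noindent
3.4. \emph{The remainder.} For each nonempty $A_t$ put
\[
n_t:=\Big\lceil\frac{10^4\alpha\,(q_{l(t)-1}+q_{l(t)})+L^{-2}}{t^2}\Big\rceil .
\]
Summing over these $t$, and using $t<\sqrt\alpha$ and $1/L<\alpha$, we get
\begin{equation}\label{nt}
\sum t^2n_t\lesssim s\alpha .
\end{equation}

\begin{claim}
There are $i_1,\dots,i_{n_t}\in A_t$ such that for every $z'\in Z_\alpha$,
\[
\frac1{|A_t|}\sum_{i\in A_t}|r_i^t(z')-r_i^t(z)|\le\max_k|r_{i_k}^t(z')-r_{i_k}^t(z)|+\frac t{10}.
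\]
\end{claim}

Write $n=n_t$. By Theorem B it suffices to show that
\begin{equation}\label{rad}
\frac1n\,\E\sup_{z'\in Z_\alpha}\sum_{k=1}^n\theta_k\,r_{i_k}^t(z')\le\frac t{20}.
\end{equation}

Consider first the last integral in $r_i^t$, and put $f_i=\f_i^{l(t)-1}+\f_i^{l(t)}$. With the indices $i_k$ fixed, Doob's inequality gives at each point
\[
\E_\theta\max_m\Big|\sum_{k:\,i_k\le m}\theta_kf_{i_k}\Big|^2\le4\sum_kf_{i_k}^2 .
\]
Since $\|g'\|_2\le\sqrt\alpha$, this integral contributes to the left side of (\ref{rad}) at most
\[
2\sqrt{\alpha(q_{l(t)-1}+q_{l(t)})/n}\le t/50 .
\]

Now let $l\in\g\in\Gamma_t$. The interval $(\tau'_\g(x),\tau'(x)]$ has no $l$-cut at $x$. So the scale $l$ contributes at most
\[
\frac1n\int\E\max_I\Big|\sum_{k=1}^n\theta_k\,\f_{i_k}^l(x)\1_I(i_k)\Big|\,d\mu(x),
\]
where $I$ runs over the intervals without $l$-cuts at $x$. There are at most $N^2$ of them. For each $I$ the summands are independent, centered, and bounded by $8/(Bt)$, by (\ref{low}). If $x\notin\Omega_0$, their variance is at most $7L^{-7}$, by (\ref{window}). Apply Bernstein's inequality and a union bound outside $\Omega_0$, and the trivial bound on $\Omega_0$. Since $n\ge(Lt)^{-2}$ and $t\ge1/(2N)$, the contribution is
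\[
\lesssim\frac{1}{L^3\sqrt n}+\frac{L}{Btn}+\frac{1}{BtN^4}\lesssim\frac t{L^2}.
\]
There are fewer than $L$ scales and $L$ is large, so (\ref{rad}) follows.

\medskip\noindent
3.5. \emph{The potential.} We next approximate the numbers $b_i^t(z)$ by choosing indices one at a time.

For $\g\in\Gamma$ and $x\in\Omega$, a \emph{state} is either $(0,0)$ or a pair $(\sigma,m)$ with $\sigma=\pm1$ and $m\in C_\g(x)$. The true state $z_\g(x)$ is $(g(x),\tau_\g(x))$ if both entries are nonzero, and $(0,0)$ otherwise. Define a function on the states by
\[
\xi_{i,\g,x}(\sigma,m):=\sigma\,\f_i^\g(x)\,\1_{\{i\le m\}} .
\]
We maintain probability distributions $\pi_{\g,x}$ on the states. Initially $\pi_{\g,x}$ is proportional to the weight which equals $1$ at $(0,0)$ and $\alpha/(2|C_\g(x)|)$ at every other state. The true value of the coarse part and its current estimate are
\[
b_i^t(z)=\sum_{\g\in\Gamma_t}\int\xi_{i,\g,x}(z_\g(x))\,d\mu(x),\qquad
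\hat b_i^t:=\sum_{\g\in\Gamma_t}\int\E_{\pi_{\g,x}}\xi_{i,\g,x}\,d\mu(x).
\]

Go through the thresholds in decreasing order. At the threshold $t$, as long as some $i\in P$ has $|b_i^t(z)-\hat b_i^t|>t/8$, make the following \emph{update}. Let $\theta$ be the sign of $b_i^t(z)-\hat b_i^t$ and let $\eta=t/(8s)$. For every $\g\in\Gamma_t$ and every $x$, multiply $\pi_{\g,x}$ by $\exp(\theta\eta\,\xi_{i,\g,x}/q_\g)$ and normalize. Denote by $m_t$ the number of updates at $t$.

\begin{claim}
We have $\sum_tt^2m_t\lesssim s^3\alpha$. In particular, the process terminates.
\end{claim}

To see this, consider the nonnegative potential
\[
\Psi:=\sum_{\g\in\Gamma}q_\g\int\log\frac1{\pi_{\g,x}(z_\g(x))}\,d\mu(x).
\]
At the start, the integrand is at most $\alpha+\1_{\{g\ne0\}}\log\big(2(1+|C_\g|)/\alpha\big)$. By (\ref{cuts}) and Jensen's inequality, its integral is at most
\[
\alpha+\alpha\log(2/\alpha)+\alpha\log(1+L^{22}/\alpha)\lesssim s\alpha .
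\]
So initially $\Psi\lesssim s^2\alpha$, by (\ref{q}).

If $|\xi|\le h$, then $\log\E e^{u\xi}\le u\,\E\xi+u^2h^2/2$ (Hoeffding's lemma). Hence an update changes $\Psi$ by at most
\[
-\eta\,|b_i^t(z)-\hat b_i^t|+\frac{\eta^2}2\sum_{\g\in\Gamma_t}\frac{\|\f_i^\g\|_2^2}{q_\g}
\le-\frac{\eta t}8+\frac{\eta^2s}2=-\frac{t^2}{128s}.
\]
This proves the claim.

\medskip\noindent
3.6. \emph{Encoding.} For each nonempty $A_t$ we form a word $w=w(t)$ which records:
\begin{itemize}
\item the numbers $\alpha$ and $t$;
\item the sequences $X_l$ with $l\le l(t)-2$;
\item the index, the sign and the threshold of each update made at a threshold $t'\ge t$;
\item the indices $i_k$ of Claim 1, each with a multiple $v_k$ of $t/100$ nearest to $r_{i_k}^t(z)$.
\end{itemize}
Each entry is a letter of a fixed alphabet with at most $N^3$ letters. By (\ref{low}), the length of the word satisfies
\[
|w(t)|\le1+\frac{128}{L^3t^2}+\sum_{t'\ge t}m_{t'}+n_t .
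\]
From (\ref{nt}) and Claim 2 we obtain
\begin{equation}\label{length}
\sum_{t:\,A_t\ne\emptyset}t^2\,|w(t)|\lesssim s^3\alpha .
\end{equation}

The updates at thresholds $t'\ge t$ involve only the scales up to $l(t)-2$. So the word alone, without $J$ or $z$, determines the functionals $b_i^t$ and $r_i^t$, and also the values of $\hat b_i^t$ after the last update at $t$. Say that $z'\in Z_\alpha$ is \emph{compatible} with $w$ if
\[
|b_i^t(z')-\hat b_i^t|\le t/8\quad\forall i\in P,\qquad
|r_{i_k}^t(z')-v_k|\le t/200\quad\forall k .
\]
The pair $z$ itself is compatible. For every word $w$ which arises from some $J$ and $z$, fix one compatible pair $z_w$, and set
\[
\LL_w:=\{i\in P:\ |y_i(z_w)|\ge t/4\}.
\]
This family of sets does not depend on $J$. By (\ref{MR}), $|\LL_w|\le64L^2/t^2$.

Return to our $J$ and $z$, and let $w=w(t)$. By Claim 1, the average of $|r_i^t(z_w)-r_i^t(z)|$ over $A_t$ is at most $t/100+t/10<t/8$. So this difference is at most $t/4$ on at least half of $A_t$. Moreover, $|b_i^t(z_w)-b_i^t(z)|\le t/4$ on all of $P$. Applying (\ref{split}) to $z$ and to $z_w$, we find that $|y_i(z_w)|\ge t/4$ on that half. Thus
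\begin{equation}\label{half}
|A_t|\le2\,|J\cap\LL_{w(t)}| .
\end{equation}

\medskip\noindent
3.7. \emph{The choice of $J$.} Let $J$ contain each element of $P$ independently with probability $N^{-\eps/2}$. Its expected size is at least $N^{1-3\eps/4}$, so $|J|\ge N^{1-\eps}$ with probability greater than $1/2$. Lemma 1 applies with $c_w=4|w|\log N$. Hence there is a set $J$ of the required size for which
\[
|J\cap\LL_w|\lesssim\eps^{-1}\big(|w|+N^{-\eps/4}|\LL_w|\big)\qquad\forall w .
\]
By (\ref{levels}), (\ref{half}) and (\ref{length}), every $z\in Z_\alpha$ now satisfies
\[
\sum_{i\in J}y_i(z)^2\lesssim\eps^{-1}\big(s^3\alpha+N^{-\eps/4}L^3\big)+\frac1N .
\]
Since $\eps\ge2/s$, we have $N^{-\eps/4}L^3\le1/L<\alpha$. This gives (\ref{dual}), and Proposition 1 is proved.

\medskip\noindent
3.8. \emph{Infinite systems.} We may assume that $\eps\le1$. In this step the constants depend on $\eps$. Put $\kappa=\eps/5$ and $N_m=\lceil2^{(1+\kappa)^m}\rceil$. For all large $m$ apply Proposition 1, with the parameter $\kappa$, to the block $N_{m-1}<i\le N_m$. Here $L$ is comparable to $(1+\kappa)^m$ and $s$ is comparable to $m$. We get sets $J_m$ with $|J_m|\ge(N_m/2)^{1-\kappa}$.

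Let $n_1<n_2<\dots$ enumerate their union. If $n_k\in J_{m+1}$, then $k\ge|J_m|$, and therefore
\[
n_k\lesssim k^{(1+\kappa)/(1-\kappa)}\le k^{1+\eps/2},\qquad m\lesssim\log\log k .
\]
Let $a$ satisfy the condition of Theorem 1, and let $a^{(m)}$ be the coefficients attached to $J_m$. Then $\sum m^3\|a^{(m)}\|^2<\infty$. In particular $\sum\|a^{(m)}\|<\infty$, so the sums over whole blocks converge almost everywhere. By Proposition 1,
\[
\sum_m\mu\{S^*a^{(m)}>\lambda\}<\infty\qquad\forall\lambda>0 .
\]
Hence $S^*a^{(m)}\to0$ almost everywhere, and Theorem 1 follows.

\section{Proof of Theorem 2}

\subsection{Auxiliary results}
We index the Walsh functions $W_v$ by the vectors $v\in\bigcup_d\F_2^d$, so that $W_uW_v=W_{u+v}$. By a theorem of Olevskii and Ul'yanov (see \cite{O}), for every complete ONS on $[0,1]$ some $L^2$ series diverges unboundedly almost everywhere after a rearrangement. Taking a long initial segment of such a series, one obtains the following.

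\begin{theoremc}
For every $\Lambda>0$ there are $r$, a linear order $\prec$ on $\F_2^r$ and coefficients $a$ with $\|a\|\le1$, such that
\[
\max_v\Big|\sum_{u\preceq v}a_uW_u\Big|>\Lambda
\]
on a set of measure greater than $1/2$.
\end{theoremc}

We shall plant this ordered pattern in every dense set. Ordered patterns on additive configurations were used by Lewko \cite{Le} in his solution of Kolmogorov's rearrangement problem. Here they have to survive in sets of polynomially small density.

\begin{claim}
Given a linear order on $\F_2^r$, there is $\eps\in(0,1)$ with the following property. For all large $d$ one can order $\F_2^d$ so that every subset with at least $2^{(1-\eps)d}$ elements contains the image of a strictly increasing affine map $\F_2^r\to\F_2^d$.
\end{claim}

Put $n=2^d$ and $\kappa=2^{-r-1}$. For large $d$, every set with at least $n^{1-\kappa}$ elements contains an $r$-dimensional affine subspace, which we call a cube. This is Szemer\'edi's cube lemma, and we recall the proof. Let $A$ have density $\beta$ and be invariant under a subspace $V$ with $2|V|\le|A|$. Since $\sum_h|A\cap(A+h)|=|A|^2$, for some $h\notin V$ the set $A\cap(A+h)$ has density at least $\beta^2/2$. It is invariant under $V$ and $h$, and we repeat this step $r$ times.

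Give each $v\in\F_2^d$ an infinite string of independent uniform digits from $\{1,\dots,2^r\}$, and order the vectors lexicographically by their strings. Let $\eps\le\kappa/4$, and fix a set $A$ with $m=\lceil n^{1-\eps}\rceil$ elements.

Let $0\le j\le\kappa d/(4r)$, and condition on the first $j$ digits of all the strings. They split $A$ into at most $n^{\kappa/4}$ classes. From each class remove disjoint cubes for as long as possible. At most $n^{1-3\kappa/4}\le m/2$ elements remain, so we have found at least $\kappa m$ cubes. Parametrize each of them by an affine map $T$. With probability $\rho=2^{-r2^r}$, the digit number $j+1$ of $Tu$ equals the rank of $u$ for every $u\in\F_2^r$, and then $T$ is increasing. These events are conditionally independent for different cubes.

Using all the values of $j$ in turn, we see that $A$ contains no increasing image with probability at most
\[
\exp\big(-\rho\kappa^2md/(4r)\big).
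\]
The number of sets $A$ is at most $(en/m)^m\le\exp(m(1+\eps d))$. If $\eps\le\rho\kappa^2/(8r)$ and $d$ is large, a union bound gives the claim.

\subsection{Proof of Theorem 2}
For $m=1,2,\dots$ apply Theorem C with $\Lambda=4^m$, and let $\eps_m$ be given by Claim 3 for the resulting order. Set $d_0=0$. Inductively, choose a large $k_m>k_{m-1}$ with $R_{k_m}\le k_m^{1+\eps_m/2}$, and let $d_m$ be the least integer with $2^{d_m}\ge k_m^{1+\eps_m/2}$. We take $k_m$ so large that Claim 3 applies to $d_m$, and
\[
k_m-2^{d_{m-1}}\ge2^{(1-\eps_m)d_m}.
\]
Enumerate the Walsh system starting with $W_0$ and continuing block by block. The $m$-th block is $\F_2^{d_m}\setminus\F_2^{d_{m-1}}$, in the order provided by Claim 3.

Suppose that $n_k\le R_k$ for all large $k$. For large $m$, the subsystem has at least $k_m-2^{d_{m-1}}$ members in the $m$-th block. So it contains functions $W_{Tu}$, where $T$ is affine and increasing. Up to the common factor $W_{T0}=\pm1$, they have the same joint distribution as the functions $W_u$. Give them the coefficients $2^{-m}a_u$ from Theorem C, and give all other functions the coefficient zero.

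These coefficients are square summable. Within the $m$-th block, the partial sums oscillate by more than $2^m$ on a set of measure greater than $1/2$. Hence the series diverges on a set of measure at least $1/2$, which proves Theorem 2.

\section{Systems bounded in $L^p$}

\subsection{The upper bound}
Corollary 1 follows from Theorem 2 and the next result. Its finite form is due to Bourgain \cite{Bo} and Talagrand \cite{T}. The infinite form may well be known to experts, and we include a short proof by the method of Section 3.

\begin{theorem}
Let $p>2$ and $\eps>0$. Every ONS with $K:=\sup_i\|\f_i\|_p<\infty$ has a convergence subsystem with $n_k\le k^{1+\eps}$ for all large $k$.
\end{theorem}

We use a theorem of Stechkin, see \cite[Chapter 9]{KS}.

\begin{theoremd}
Suppose that $q>2$ and that an ONS satisfies $\|\sum a_k\psi_k\|_q\le C\|a\|$ for all finite sequences $a$. Then it is a convergence system.
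\end{theoremd}

\subsection{Proof of Theorem 3}
We may assume that $p<\infty$. Fix $\kappa\in(0,1)$ with $1/(1-\kappa)<1+\eps$. The constants below depend on $p$, $K$ and $\kappa$. Let $1/q=(1-\kappa/8)/2+\kappa/(8p)$, and let $q'$ be the conjugate exponent. H\"older's inequality gives $\|\sum_{i\le N}a_i\f_i\|_q\lesssim N^{\kappa/16}\|a\|$. By duality and summation over dyadic blocks,
\begin{equation}\label{bessel}
\sum_i i^{-\kappa/4}\langle h,\f_i\rangle^2\lesssim\|h\|_{q'}^2 .
\end{equation}
For $u\in L^q$ put $h(u)=\|u\|_q^{2-q}|u|^{q-2}u$, with $h(0)=0$. Then $\|h(u)\|_{q'}=\|u\|_q$, and we have the standard smoothness inequality
\[
\|u+v\|_q^2\le\|u\|_q^2+2\langle h(u),v\rangle+(q-1)\|v\|_q^2 .
\]

Fix $g$ with $\|g\|_{q'}=1$, and let $D=(q-1)K^2$. Start from $u=0$ and go through the thresholds $t_j=2^{-j}K$, $j\ge0$. As long as some $i\ge2$ satisfies
\[
|\langle g-h(u),\f_i\rangle|>t_j\sqrt{\log i},
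\]
add $\pm D^{-1}t_j\sqrt{\log i}\,\f_i$ to $u$, with the sign of this inner product. The potential $\|u\|_q^2/2-\langle g,u\rangle$ then drops by at least $t_j^2\log i/(2D)$. It starts at $0$ and is never below $-1/2$. So $\|u\|_q\le2$ throughout, and
\[
\sum_jt_j^2H_j\le D,
\]
where $H_j$ is the sum of $\log i$ over the updates at $t_j$.

Let the word $w_j$ record the indices and signs of the updates at $t_0,\dots,t_j$, with a separator at the start of each threshold. Give an update the cost $4\log i$ and a separator the cost $\log4$, and let $c_w$ be the total cost of $w$. Since $1/4+2\sum_{i\ge2}i^{-4}<1/2$, we have $\sum_we^{-c_w}\le1$. Moreover, $\sum_jt_j^2c_{w_j}\lesssim1$.

The word $w=w_j$ determines $j$ and the current $u$, and hence the set
\[
\LL_w:=\{i\ge2:\ |\langle h(u),\f_i\rangle|>t_j\sqrt{\log i}\}.
\]
This set contains every $i\ge2$ with $|\langle g,\f_i\rangle|>2t_j\sqrt{\log i}$. Counting the indices $i\le1/t_j$ trivially, and applying (\ref{bessel}) to the others, we get
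\[
\sum_{i\in\LL_w}i^{-\kappa/2}\lesssim t_j^{-1}+t_j^{\kappa/4-2}.
\]

Apply Lemma 1, with $\delta_i=i^{-\kappa}$ for $i\ge2$, to all the words which arise from some $g$. By the strong law of large numbers, we can also require that the $k$-th element of $J$ is $O(k^{1/(1-\kappa)})$. For every $g$ of norm one,
\[
\sum_{i\in J}\langle g,\f_i\rangle^2\le16\sum_jt_j^2\sum_{i\in J\cap\LL_{w_j}}\log i
\lesssim\sum_j\big(t_j^2c_{w_j}+t_j+t_j^{\kappa/4}\big)\lesssim1 .
\]
By duality, $\{\f_i\}_{i\in J}$ satisfies the assumption of Theorem D, and Theorem 3 is proved.

\section{Additional remarks and open problems}

\subsection{Denser subsystems}
Proposition 1 allows $\eps$ to be as small as $2/s$. Use this value in 3.8, with $\log N_{m+1}=(1+2/s)\log N_m$ up to rounding. Then $s$ is comparable to $\sqrt m$, the terms $1/L$ are still summable, and the sums over whole blocks converge by the Menshov--Rademacher theorem. So every ONS has a subsystem with
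\[
n_k\le k^{1+C/\log\log k}
\]
for large $k$, for which $(\log\log k)^4$ is a Weyl multiplier. By Theorem 2, at this density an unbounded multiplier is unavoidable, even for the rearranged Walsh system.

\medskip\noindent\textbf{Remark 1.} In the factor $s^3$ of Proposition 1, two powers of $s$ come from the dyadic splitting of the scales, and one from the number of cuts. Orthogonality enters the proof only through (\ref{MR}).

\subsection{Open problems}
\begin{itemize}
\item[1.] Can the multiplier in Theorem 1 be dropped? This is what remains of Kashin's question. By Theorem 2, a positive answer would extend Corollary 1 to all orthonormal systems.
\item[2.] If it cannot, what is the least power of $\log\log k$ which suffices?
\end{itemize}

\end{document}
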